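\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Cl}{\mathcal C}
\newcommand{\St}{\mathcal S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\IIo}{\mathring{\mathrm{II}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dirac}{\boldsymbol{\delta}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gluing and the singular Yamabe problem]{Gluing for Hypersurface Functionals:\\[1mm] Singular Yamabe Willmore Hypersurfaces of Unbounded Topology}
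\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a gluing construction for critical points of M\"obius invariant hypersurface energies in even dimensions. It produces closed embedded hypersurfaces of infinitely many topological types in $\R^5$, $\R^7$ and $\R^9$ on which the singular Yamabe obstruction density vanishes. In $\R^5$ they realize all but finitely many homeomorphism types of closed, simply connected hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed Willmore surfaces in $\R^3$ are plentiful. Minimal surfaces in $S^3$ project stereographically to Willmore surfaces, so Lawson's construction~\cite{Lawson} gives embedded examples of every genus. The Willmore equation has a canonical analog in higher dimensions, which comes from a boundary regularity problem. This article is about closed solutions of that analog.

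Every smooth bounded domain in $\R^d$, $d=n+1\geq3$, carries a unique complete metric $\sigma^{-2}|dy|^2$ of scalar curvature $-d(d-1)$~\cite{LN}. Andersson, Chru\'sciel and Friedrich~\cite{ACF} showed that $\sigma$ is smooth up to the boundary exactly when a single local conformal invariant of the boundary vanishes. This invariant is the \emph{obstruction density} $\B_n$. For surfaces, $\B_2=0$ is the Willmore equation. For every even $n$, Gover and Waldron~\cite{GW1} proved that the leading term of $\B_n$ is a non-zero multiple of $\bar\Delta^{n/2}H$. Glaros, Gover, Halbasch and Waldron~\cite{GGHW} showed that $\B_3$ is the gradient of a conformally invariant energy (see also~\cite{JO}), and gave a formula for $\B_4$. Graham~\cite{Graham}, and then Gover and Waldron~\cite{GW2}, proved that $\B_n$ is the gradient of such an energy $\E_n$ in all dimensions.

Much less is known about solutions of $\B_n=0$. Minimal hypersurfaces are critical for the energies of Graham and Reichert~\cite{GR}, but there is no corresponding source of critical points for $\E_n$ when $n\geq4$. Beyond homogeneous examples, such as spheres and products of spheres, we have not found closed connected solutions in $\R^{n+1}$, $n\geq 4$, in the literature. A possible route to closed solutions is proposed in~\cite{GW3}. For generalized Willmore energies in dimension four, the production of critical points is posed as a problem in~\cite[Open Questions II.33 and II.35]{LMR}. Our main result is the following.

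\begin{theorem}\label{main}
Let $n=2m\in\{4,6,8\}$. For every sufficiently large $k$, the connected sum of $k$ copies of $S^m\times S^m$ embeds in $\R^{n+1}$ as a smooth hypersurface with $\B_n=0$. On the domain that it bounds, the singular Yamabe defining function $\sigma$ is smooth up to the boundary.
\end{theorem}

\begin{corollary}\label{topology}
All but finitely many homeomorphism types of closed, simply connected hypersurfaces of $\R^5$ are realized by embedded solutions of $\B_4=0$. All but finitely many closed, smooth, $2$-connected six-manifolds embed in $\R^7$ as solutions of $\B_6=0$.
\end{corollary}

The construction applies in every even dimension to the \emph{Willmore-type energies} of Definition~\ref{Wtype}, a class that contains $\E_n$. The Clifford hypersurface $\Cl=S^m(1/\sqrt2)\times S^m(1/\sqrt2)\subset S^{n+1}$ is critical for all of them. We call it \emph{nondegenerate} if its only Jacobi fields come from M\"obius transformations.

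\begin{theorem}\label{glue}
Let $n=2m\geq2$, and let $\E$ be a Willmore-type energy for which $\Cl$ is nondegenerate. For every sufficiently large $N$, there is a smooth embedded critical hypersurface of $\E$ in $S^{n+1}$ diffeomorphic to the connected sum of $N+1$ copies of $S^m\times S^m$. As $N\to\infty$, these hypersurfaces converge to $\Cl$ away from a circle.
\end{theorem}

Theorem~\ref{main} follows from this and the first part of the next result.

\begin{proposition}\label{nondeg}
\textup{(i)} The Clifford hypersurface is nondegenerate for $\E_4$, $\E_6$ and~$\E_8$.

\textup{(ii)} Let $n\geq4$ be any even integer and $\E$ any Willmore-type energy. Then $\Cl$ is nondegenerate for $\E+\tau\int|\IIo|^n$ for all but countably many $\tau\in\R$. For $\E=\E_n$ this holds for every irrational $\tau$.
\end{proposition}

We do not know whether (i) holds for every even $n$. In each dimension this is decided by a finite computation (Remark~\ref{finite}). Our method does not apply to odd $n$, where $\B_n$ has no linear leading term.

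The idea of the construction is as follows. A stereographic image of $\Cl$ with a planar end can be shrunk and attached to $\Cl$ itself. A single such bubble is not in equilibrium, because it interacts with the trace-free second fundamental form of its host. We attach $N$ bubbles along a circle instead. When each is shrunk by a factor close to $3/(2N^2)$, the bending caused by the other bubbles cancels this interaction.

Several ingredients have precedents. Connected sums by inversion, and their leading interaction term, were used by Bauer and Kuwert~\cite{BK} to compare Willmore energies. A similar term governs the gluing of critical metrics by Gursky and Viaclovsky~\cite{GV}. Rings of many bubbles, with their number as the large parameter, were used for semilinear equations by Wei and Yan~\cite{WY} and by del Pino, Musso, Pacard and Pistoia~\cite{DMPP}. Balancing by conservation laws, and the proof of weighted estimates by rescaling, are standard in gluing theory; see for example~\cite{KY,MP}.

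Section~\ref{energies} introduces Willmore-type energies and the symmetries of $\Cl$. In Section~\ref{necklaces} we solve the Euler--Lagrange equation up to a two-dimensional error, and in Section~\ref{balancing} we remove that error. Section~\ref{jacobi} computes the linearized obstruction density of $\Cl$ and proves Proposition~\ref{nondeg}. The Taylor coefficients used there are listed in the appendix.

\subsection{Conformal and hypersurface conventions}

From now on $n=2m$ and $d=n+1$. Hypersurfaces are smooth, embedded, and cooriented by a unit normal~$\nu$. We write $\II$ for the second fundamental form, $\IIo$ for its trace-free part and $H$ for the mean curvature. Bars mark intrinsic operators, and $\Delta=\nabla^a\nabla_a$.

A metric in the conformal class is called a \emph{scale}. A density of weight $k$ is represented in each scale by a function, which is multiplied by $\Omega^k$ when the metric is multiplied by $\Omega^2$. Normal speeds have weight $1$. The Riemannian measure on a submanifold $Z$, viewed as a distribution, is $\dirac_Z$. Constants $C$ are independent of the gluing parameters $N$ and $\kappa$.

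\section{Willmore-type energies}\label{energies}

\begin{definition}\label{Wtype}
A M\"obius invariant functional $\E$ on closed hypersurfaces of $S^d$ is of \emph{Willmore type} if its first variation along the normal speed $w$ is $\int_\Sigma\B\,w\,dA$, where in Euclidean scales
$$
\B=b_0\,\bar\Delta^mH+\mathcal R\,,\qquad b_0\neq0\,.
$$
Here $\mathcal R$ is a linear combination of complete contractions of $\bar\nabla^{k_1}\II\otimes\cdots\otimes\bar\nabla^{k_s}\II$, with $s\geq3$ odd and $k_1+\cdots+k_s+s=d$.
\end{definition}

Thus $\B$ is a density of weight $-d$ that changes sign with $\nu$. It is a quasilinear elliptic operator of order $n+2$. M\"obius invariance gives the conservation law
\begin{equation}\label{noether}
\int_\Sigma\B\,\langle X,\nu\rangle\,dA=0
\end{equation}
for \emph{every} closed hypersurface $\Sigma\subset S^d$ and every conformal Killing field $X$. The integrand does not depend on the scale.

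For the Euclidean graph of a small function $u$, with upward normal, $\B$ equals $b\,\Delta^{m+1}u$ up to cubic terms, where $b\neq0$ is constant. By scaling, if $U_\eps\to U$ in $C^{n+2}$ as $\eps\to0$, then the graphs of $\eps^2U_\eps(x/\eps)$ satisfy
\begin{equation}\label{graph}
\eps^n\,\B(\eps x)\longrightarrow b\,\Delta^{m+1}U(x)\,.
\end{equation}

Let $L_\Sigma$ be the linearization of $\B$ under normal variations of $\Sigma$. Its principal part is $b\,\bar\Delta^{m+1}$. If $\B=0$ on $\Sigma$, then $L_\Sigma$ is the Hessian of $\E$. In that case it is formally self-adjoint, and conformally invariant from weight $1$ to weight $-d$. Its kernel, the space of \emph{Jacobi fields}, contains $\langle X,\nu\rangle$ for each conformal Killing field $X$.

\begin{example}\label{SY}
On an ambient space of scalar curvature $\mathrm{Sc}$, put
$$
I_\sigma^2=|\nabla\sigma|^2-\frac2d\,\sigma\Big(\Delta+\frac{\mathrm{Sc}}{2(d-1)}\Big)\sigma\,.
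$$
The singular Yamabe equation is $I^2_\sigma=1$. We use the following facts from~\cite{GW1}; see also~\cite[Section 5]{GGHW}. A finite recursion produces a smooth defining function of $\Sigma$, increasing along $\nu$, with $I_\sigma^2=1+\sigma^dB$. It is unique up to $\sigma\mapsto\sigma(1+\sigma^dA)$ with $A$ smooth, and $\B_n:=B|_\Sigma$ does not depend on $A$. Moreover $\B_n$ is a natural, polynomial density of weight $-d$, whose leading term is a non-zero multiple of $\bar\Delta^mH$.

Since $I^2_{-\sigma}=I^2_\sigma$ and $d$ is odd, $\B_n$ is odd in $\II$. By~\cite[Proposition 2.1 and Theorem 3.1]{Graham}, it is the gradient of a conformally invariant energy $\E_n$. Hence $\E_n$ is of Willmore type.
\end{example}

\subsection{The Clifford hypersurface}

Write points of the unit sphere $S^d$ as $(\xi,\eta)$, with $\xi=(\xi_0,\dots,\xi_m)$ and $\eta=(\eta_0,\dots,\eta_m)$, so that $\Cl=\{|\xi|=|\eta|\}$. In the round scale $\B$ is constant on $\Cl$ by homogeneity. The exchange of $\xi$ and $\eta$ reverses $\nu$, so this constant is zero.

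Let $\mathcal H_{j,k}$ be the span of the products of spherical harmonics of degrees $j$ and~$k$ on the two factors. The operator $L_\Cl$ acts on each $\mathcal H_{j,k}$ by a scalar. The normal components of conformal Killing fields span $\mathcal H_{1,0}\oplus\mathcal H_{0,1}\oplus\mathcal H_{1,1}$, and nondegeneracy means that this space is all of $\ker L_\Cl$.

Let $p\in\Cl$ be the point with $\xi_0=\eta_0=1/\sqrt2$. We use the stereographic chart
$$
y=(x,z)=\frac{\big(\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_m,(\eta_0-\xi_0)/\sqrt2\,\big)}{1+(\xi_0+\eta_0)/\sqrt2}\in\R^n\times\R\,,
$$
which sends $p$ to $0$ and $-p$ to $\infty$. We also use the scale $g=(1+|y|^2)^{-2}|dy|^2$, which is a quarter of the unit round metric. Write $x=(x',x'')\in\R^m\times\R^m$ and $q(x)=|x'|^2-|x''|^2$. The image of $\Cl\setminus\{-p\}$ is
$$
\St=\{(1-|y|^2)\,z=q(x)\}\,.
$$
Near $0$, and over $|x|>1$, it is the graph of functions
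\begin{equation}\label{ends}
u_0(x)=q(x)+O(|x|^4)\,,\qquad u_\infty(x)=-\frac{q(x)}{|x|^2}+O(|x|^{-2})\,,
\end{equation}
respectively. Both expansions may be differentiated. The part of $\St$ over $|x|\leq2$ is compact. We coorient $\St$ so that $\nu$ points upward on its end.

The group $G_p=O(1)\times O(m-1)\times O(m)$ acts on $\xi_1$, $(\xi_2,\dots,\xi_m)$ and $(\eta_1,\dots,\eta_m)$. In the chart it fixes $z$ and contains $x\mapsto-x$. Let $G_\infty$ be generated by $G_p$ and the rotations of the $(\xi_0,\xi_1)$-plane. Let $G_N$ be generated by $G_p$ and the rotation through $2\pi/N$. The orbit $\Gamma=G_\infty p$ is a circle in $\Cl$ of $g$-length $\pi/\sqrt2$, tangent at $p$ to the first coordinate vector $e_1$.

A multiple $Y$ of the gradient of $\eta_0$ is a $G_\infty$-invariant conformal Killing field with
\begin{equation}\label{boost}
Y=\partial_z+O(|y|)\,.
\end{equation}

\begin{lemma}\label{kernel}
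Suppose that $\Cl$ is nondegenerate. Its $G_\infty$-invariant Jacobi fields are the multiples of $\eta_0$. Its $G_p$-invariant Jacobi fields that vanish at $-p$ have a basis given, in the Euclidean scale on $\St$, by $Z_1=\langle y,\nu\rangle$ and $Z_2=\langle\partial_z,\nu\rangle$.
\end{lemma}

\begin{proof}
The $G_p$-invariant Jacobi fields are spanned by $\xi_0$, $\eta_0$ and $\xi_0\eta_0$. This gives the first claim, and shows that the second space has dimension two. At infinity $Z_1$ and $Z_2$ are asymptotic to $-q/|x|^2$ and $1$, so they are independent. In the scale $g$ they acquire the factor $(1+|y|^2)^{-1}$, so they vanish at $-p$.
\end{proof}

\section{Necklace hypersurfaces}\label{necklaces}

In this section and the next, $\E$ satisfies the hypothesis of Theorem~\ref{glue}. For large $N$ and $\kappa\in[\frac15,\frac12]$, set
$$
\eps=\frac{\pi}{\sqrt2\,N}\,,\qquad\lambda=\kappa\,\eps^2\,.
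$$
The $N$ points of the orbit $G_Np$ are spaced $\eps$ apart along $\Gamma$. Fix a smooth radial function $\chi$ on $\R^n$, equal to $1$ for $|x|\leq\frac18$ and to $0$ for $|x|\geq\frac14$.

Inside the box $\{|x|<\eps/3,\ |z|<\eps/3\}$, replace $\Cl$ by the union of $\lambda\St\cap\{|x|\leq2\lambda\}$ and the graph of
\begin{equation}\label{approx}
u(x)=\chi(x/\eps)\,\lambda\,u_\infty(x/\lambda)+\big(1-\chi(x/\eps)\big)\,u_0(x)\,,\qquad2\lambda\leq|x|<\eps/3\,.
\end{equation}
The $N$ images of the box under $G_N$ are disjoint, and we make the corresponding replacement in each. The result is a closed $G_N$-invariant hypersurface $\Sigma=\Sigma_{N,\kappa}$, diffeomorphic to the connected sum of $N+1$ copies of $S^m\times S^m$. We coorient it by the upward normal of~\eqref{approx}; this coorientation is $G_N$-invariant. Its local length scale is
$$
r=\lambda+\dist_g(\,\cdot\,,G_Np)\,.
$$

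\begin{lemma}\label{limits}
Let $N\to\infty$, with $\kappa$ arbitrary. Let $y_N\in\Sigma$ have $p$ as a nearest point of $G_Np$, and put $r_N=r(y_N)$. Along a subsequence one of the following holds, with smooth convergence on compact sets.
\begin{enumerate}
\item[(a)] The ratio $r_N/\lambda$ is bounded, and $\lambda^{-1}\Sigma\to\St$.
\item[(b)] We have $r_N/\lambda\to\infty$ and $r_N\to0$. There is a closed subgroup $\Lambda\subset\R e_1$ such that $r_N^{-1}\Sigma\to\R^n$ away from $\Lambda$, and $r/r_N\to\dist(\,\cdot\,,\Lambda)$. Each translation in $\Lambda$ is a limit of rescaled elements of $G_N$.
\item[(c)] The $r_N$ are bounded below, $\Sigma\to\Cl$ away from $\Gamma$, and $r\to\dist_g(\,\cdot\,,\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cases (a) and (c) are immediate from the construction. In case (b), rotations that move $p$ by $O(r_N)$ subconverge, after rescaling, to translations along $e_1$. So $\Lambda$ is $\{0\}$, $a\Z e_1$ or $\R e_1$, according as $\eps/r_N$ tends to $\infty$, to $a>0$ or to $0$. Outside the boxes $\Sigma$ agrees with $\Cl$, whose rescalings converge to $\R^n$. Inside each box, \eqref{ends} gives $|\partial^ku|\leq C_k\lambda|x|^{-k}$ for the function~\eqref{approx}. These graphs also flatten away from $\Lambda$, because $\lambda/r_N\to0$.
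\end{proof}

It follows that the balls $B(y,r(y)/2)\subset\Sigma$, measured with $r(y)^{-2}g$, have uniformly bounded intrinsic and extrinsic geometry. It also follows that the normal graph $\Sigma_w=\{\exp^g(w\nu)\}$ is embedded whenever $|w|/r+|\nabla w|$ is less than a fixed small constant. Using H\"older norms on these rescaled balls, define
$$
\|w\|=\sup_{y\in\Sigma}\,r(y)^{-3/2}\,\|w\|_{C^{n+2,1/2}}\,,\qquad
\|f\|_*=\sup_{y\in\Sigma}\,r(y)^{n+1/2}\,\|f\|_{C^{0,1/2}}\,.
$$
All functions on $\Sigma$ will be $G_N$-invariant. Let $F(w)$ be the density $\B$ of $\Sigma_w$ in the scale $g$, pulled back to $\Sigma$, and write
$$
F(w)=F(0)+L_\Sigma w+R(w)\,.
$$

\begin{lemma}\label{errors}
We have $\|F(0)\|_*\leq C\eps^{1/2}$. If $\|w\|$ and $\|w'\|$ are less than a fixed small constant, then
$$
\|R(w)-R(w')\|_*\leq C\,(\|w\|+\|w'\|)\,\|w-w'\|\,.
$$
\end{lemma}

\begin{proof}
Both $\Cl$ and $\lambda\St$ solve $\B=0$. So $F(0)$ is supported over the annulus $\eps/8\leq|x|\leq\eps/4$ and its images. There $r$ is comparable to $\eps$, and $\eps^{-2}u(\eps x)$ is bounded with all its derivatives. The scaling used for~\eqref{graph} gives $F(0)=O(\eps^{-n})$ in the rescaled H\"older norm, which is the first estimate.

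On the rescaled ball about $y$, with $r=r(y)$, the quantity $r^{n+1}F(w)$ is a smooth function of the $(n+2)$-jet of $w/r$, with uniform bounds. The norm of $w/r$ there is at most $r^{1/2}\|w\|$. Taylor's formula bounds $r^{n+1}(R(w)-R(w'))$ by $Cr(\|w\|+\|w'\|)\|w-w'\|$. Since $r$ is bounded, the second estimate follows.
\end{proof}

\subsection{The linearized equation}

We first describe the singularities that can occur in the limits of Lemma~\ref{limits}. For a closed subgroup $\Lambda\subset\R e_1$, let $G_\Lambda$ be generated by $x\mapsto-x$ and the translations in $\Lambda$.

\begin{lemma}\label{sources}
Let $(A,Z,G)$ be $(L_\Cl,\{-p\},G_p)$ or $(L_\Cl,\Gamma,G_\infty)$ on $\Cl$, or else $(\Delta^{m+1},\Lambda,G_\Lambda)$ on $\R^n$. Let $k=\dim Z$ and $\rho=\dist(\,\cdot\,,Z)$. Suppose that $w$ is $G$-invariant and that, near $Z$, it satisfies $w=O(\rho^{k+1/2})$ and $Aw=0$ off~$Z$. Then $Aw=\mu\,\dirac_Z$ near $Z$, for a constant $\mu$.
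\end{lemma}

\begin{proof}
If $Z$ is noncompact, we first pass to the quotient by a lattice in $\Lambda$. By averaging, it suffices to test $Aw$ on invariant functions $\phi$ supported near $Z$. These are constant along $Z$, so we must show that $\langle Aw,\phi\rangle=0$ if $\phi|_Z=0$.

The stabilizer of a point of $Z$ contains an element acting as $-1$ on the tangent space of $\Cl$ or $\R^n$. Hence such a $\phi$ is $O(\rho^2)$. Let $\chi_t$ be a cutoff at scale $t$ that equals $1$ near $Z$. Then $A(\chi_t\phi)=O(t^{-n})$, and its support has volume $O(t^{n-k})$. Therefore
$$
\langle Aw,\phi\rangle=\int w\,A(\chi_t\phi)=O(t^{k+1/2}\,t^{-n}\,t^{n-k})=O(t^{1/2})\,.
$$
Now let $t\to0$.
\end{proof}

\begin{lemma}\label{liouville}
Let $w$ be a $G_\Lambda$-invariant solution of $\Delta^{m+1}w=0$ on $\R^n\setminus\Lambda$, with $|w|\leq C\dist(\,\cdot\,,\Lambda)^{3/2}$. Then $w=0$.
\end{lemma}

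\begin{proof}
By Lemma~\ref{sources}, $\Delta^{m+1}w=\mu\,\dirac_\Lambda$. Testing with $\chi(x/t)$ for large $t$ gives $\mu=O(t^{3/2}\,t^{-n-2}\,t^n)$, so $\mu=0$. Thus $w$ is an entire polyharmonic function of subquadratic growth, and hence affine. It is even and vanishes at $0$, so it is zero.
\end{proof}

Choose smooth, compactly supported, $G_p$-invariant functions $\psi_1,\psi_2$ on $\St$ with $\int_\St\psi_iZ_j\,dA=\delta_{ij}$, in the Euclidean scale. Define $\Psi_i$ on the bubble at $p$ by $\Psi_i(\lambda y)=\lambda^{-n-1/2}\psi_i(y)$. Extend it to the other bubbles by invariance, and by zero elsewhere. Then $\|\Psi_i\|_*\leq C$. We impose the constraints
\begin{equation}\label{constraint}
\int_\St w(\lambda y)\,\psi_i(y)\,dA=0\,,\qquad i=1,2\,.
\end{equation}

\begin{proposition}\label{linear}
Let $N$ be large. For each invariant $f\in C^{0,1/2}(\Sigma)$, there are unique $c\in\R^2$ and invariant $w\in C^{n+2,1/2}(\Sigma)$ satisfying~\eqref{constraint} and
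$$
L_\Sigma w=f+c_1\Psi_1+c_2\Psi_2\,.
$$
Moreover $\|w\|+|c|\leq C\|f\|_*$.
\end{proposition}

\begin{proof}
The operator $L_\Sigma$ differs from $b\,\bar\Delta^{m+1}$ by lower order terms, so it has index zero on invariant functions. We have added two unknowns and two constraints, so it suffices to prove the estimate. If the estimate fails, there is a sequence with $N\to\infty$, $\|w_N\|+|c_N|=1$ and $\|f_N\|_*\to0$. We pass to subsequences freely.

\smallskip
\emph{The limit on the bubble.} The functions $\lambda^{-3/2}w_N(\lambda y)$ converge in $C^{n+2}_{\rm loc}(\St)$, and $c_N\to c$. The limit $w$ is $G_p$-invariant and satisfies
$$
L_\St w=c_1\psi_1+c_2\psi_2\,,\qquad|w|\leq C(1+|y|)^{3/2}\,,\qquad\int_\St w\,\psi_i\,dA=0\,.
$$
Regard $w$ and $\psi_i$ as densities of weights $1$ and $-d$ on $\Cl\setminus\{-p\}$. In the scale $g$ we have $w=O(\rho^{1/2})$, where $\rho$ is the distance to $-p$. Lemma~\ref{sources} gives
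$$
L_\Cl w=c_1\psi_1+c_2\psi_2+\mu\,\dirac_{-p}\,.
$$
The right side annihilates all Jacobi fields. Pairing with $Z_1$ and $Z_2$ gives $c=0$, and pairing with $\eta_0$ then gives $\mu=0$. So $w$ is a smooth Jacobi field vanishing at~$-p$. By Lemma~\ref{kernel} and the constraints, $w=0$.

\smallskip
\emph{The remaining limits.} We now know that $c_N\to0$, so $\|w_N\|\to1$ and $\|L_\Sigma w_N\|_*\to0$. Interior Schauder estimates on the rescaled balls give points $y_N$ with $|w_N(y_N)|\geq C^{-1}r(y_N)^{3/2}$. By symmetry we may apply Lemma~\ref{limits} to them. Case (a) is excluded by the previous paragraph. In case (b), $r_N^{-3/2}w_N(r_Ny)$ converges to a non-zero function satisfying the hypotheses of Lemma~\ref{liouville}, which is impossible.

In case (c), $w_N$ converges to a non-zero $G_\infty$-invariant solution of $L_\Cl w=0$ on $\Cl\setminus\Gamma$, with $|w|\leq C\dist_g(\,\cdot\,,\Gamma)^{3/2}$. By Lemma~\ref{sources}, $L_\Cl w=\mu\,\dirac_\Gamma$. The Jacobi field $\eta_0$ is a non-zero constant on $\Gamma$, so pairing with it gives $\mu=0$. By Lemma~\ref{kernel}, $w$ is a multiple of $\eta_0$. It vanishes on $\Gamma$, so $w=0$, a contradiction.
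\end{proof}

\subsection{The nonlinear equation}

\begin{proposition}\label{nonlinear}
For large $N$ and each $\kappa\in[\frac15,\frac12]$, there are a smooth invariant function $w$ and $c\in\R^2$ with
\begin{equation}\label{reduced}
F(w)=c_1\Psi_1+c_2\Psi_2\,,\qquad\|w\|+|c|\leq C\eps^{1/2}\,.
\end{equation}
The hypersurface $\Sigma_w$ is embedded, and $c$ depends continuously on $\kappa$.
\end{proposition}

\begin{proof}
Map $w$ to the solution given by Proposition~\ref{linear} for $f=-F(0)-R(w)$. By Lemma~\ref{errors}, for large $N$ this is a contraction of a ball of fixed small radius, and its fixed point satisfies~\eqref{reduced}. Elliptic regularity makes $w$ smooth. Since $|w|/r+|\nabla w|\leq C\eps^{1/2}$, the graph is embedded.

For fixed $N$, the hypersurface $\Sigma_{N,\kappa}$ depends smoothly on $\kappa$. If $\kappa_i\to\kappa$, the corresponding solutions subconverge in $C^{n+2}$ to a solution for $\kappa$ of norm $O(\eps^{1/2})$ that satisfies~\eqref{constraint}. Uniqueness of the fixed point gives continuity.
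\end{proof}

\section{The balancing condition}\label{balancing}

It remains to choose $\kappa$ so that $c=0$. We first find the shape of $\Sigma_w$ at scale $\eps$. The pieces $\Cl$ and~\eqref{approx}, and the correction $w$, all have height $O(\eps^2)$ at that scale. So, for $x/\eps$ in a compact subset of $\R^n\setminus\Z e_1$, the hypersurface $\Sigma_w$ near $p$ is a graph
$$
z=\eps^2\,U_N(x/\eps)\,,
$$
with $U_N$ bounded in $C^{n+2,1/2}$. Put $f_0=q/|x|^2$.

\begin{lemma}\label{profile}
Fix $\kappa$. As $N\to\infty$, the functions $U_N$ converge in $C^{n+2}_{\rm loc}(\R^n\setminus\Z e_1)$ to
$$
U=q+\kappa V_0\,,\qquad V_0(x)=2\,|x''|^2\sum_{j\in\Z}\frac1{|x-je_1|^2}-1\,.
$$
On the unit ball $U=-\kappa f_0+W$, where $W$ is smooth, $\Delta^{m+1}W=0$, and
\begin{equation}\label{regular}
W=\Big(1-\frac{\pi^2\kappa}3\Big)\,q+\frac{\pi^2\kappa}3\,|x|^2+O(|x|^4)\,.
\end{equation}
\end{lemma}

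\begin{proof}
Let $U$ be any subsequential limit and put $V=U-q$. By~\eqref{graph} and~\eqref{reduced}, $\Delta^{m+1}V=0$ off $\Z e_1$.

Let $h$ be the signed $g$-distance from $\Cl$. Near $p$ it is $z-u_0(x)$ times a smooth function that equals $1$ at $p$. So $V$ is the limit of $\eps^{-2}h|_{\Sigma_w}$. Since $h$ and $\Sigma_w$ are $G_N$-invariant, $V$ is even and $\Z e_1$-periodic. On $\Sigma$ we have $|h|\leq C\eps^2$, and passing to $\Sigma_w$ moves each point by at most $C\eps^{1/2}r^{3/2}=C\eps^2(r/\eps)^{3/2}$. Together with~\eqref{ends} and~\eqref{approx}, this gives
\begin{equation}\label{Vbounds}
|V|\leq C\big(1+\dist(x,\Z e_1)^{3/2}\big)\,,\qquad|V+\kappa f_0|\leq C|x|^{3/2}\ \text{ for }|x|\leq\tfrac18\,.
\end{equation}

As $q$ is harmonic, $\Delta(|x|^aq)=a(a+n+2)|x|^{a-2}q$. Applying this for $a=-2,-4,\dots,-n-2$ gives $\Delta^{m+1}f_0=0$ off the origin. Also
$$
2|x''|^2|x-je_1|^{-2}=1-f_0(x-je_1)\,,
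$$
so $\Delta^{m+1}V_0=0$ off $\Z e_1$. The function $V_0$ is even and periodic, grows at most linearly, and satisfies $V_0+f_0=O(|x|^2)$ at the origin. Hence $\kappa V_0$ also obeys~\eqref{Vbounds}, and Lemma~\ref{liouville} gives $V=\kappa V_0$.

Finally, \eqref{regular} follows from $\sum_{j\neq0}j^{-2}=\pi^2/3$ and $2|x''|^2=|x|^2-q$.
\end{proof}

Next we compute the flux of $U$ associated with dilations. Let $T=1-x\cdot\nabla$, and define
$$
\Phi(f,h)=\int_{1/8\leq|x|\leq1/4}\Delta^{m+1}(\chi f)\;T(\chi h)\,dx\,.
$$

\begin{lemma}\label{flux}
There is a constant $\gamma\neq0$, depending only on $n$, such that
$$
\Phi(U,U)=-2n\gamma\,\kappa\,\big(1-\pi^2\kappa/3\big)\,.
$$
\end{lemma}

\begin{proof}
The formal adjoint of $T$ is $T^*=n+1+x\cdot\nabla$, and $\Delta^{m+1}T=-T^*\Delta^{m+1}$. Hence
\begin{equation}\label{skew}
\langle\Delta^{m+1}f,Th\rangle+\langle\Delta^{m+1}h,Tf\rangle=0
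\end{equation}
for every distribution $f$ and every $h\in C^\infty_c(\R^n)$.

Taking $f=h=\chi W$ gives $\Phi(W,W)=0$. Next take $f=h=(\chi(x)-\chi(x/t))f_0$ with $t<\frac12$. By homogeneity, $\Phi(f_0,f_0)+at^{-2}=0$ with $a$ independent of $t$. So $\Phi(f_0,f_0)=0$.

The distribution $\Delta^{m+1}f_0$ is supported at $0$ and homogeneous of degree $-n-2$. It depends linearly and $O(n)$-equivariantly on the trace-free form $q$. It therefore equals $\gamma\,q(\partial)\dirac_0$. By elliptic regularity $\gamma\neq0$, since $f_0$ has no continuous extension to $0$. Now take $f=\chi f_0$ and $h=\chi W$ in~\eqref{skew}. The operator $T$ acts on quadratic forms by $-1$, while $q(\partial)q=2n$ and $q(\partial)|x|^2=0$. So \eqref{regular} gives
$$
\Phi(f_0,W)+\Phi(W,f_0)=-\gamma\,\big(q(\partial)TW\big)(0)=2n\gamma\,\big(1-\pi^2\kappa/3\big)\,.
$$
Substituting $U=-\kappa f_0+W$ completes the proof.
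\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue}]
We apply the conservation law~\eqref{noether} twice. Note that $\lambda^{-1}\Sigma_w\to\St$ in $C^1$ on the supports of the $\psi_i$, uniformly in $\kappa$.

First apply it to $\Sigma_w$ and the invariant field $Y$. The $N$ bubbles contribute equally, so \eqref{boost} and~\eqref{reduced} give
$$
0=N\lambda^{-1/2}\sum_ic_i\Big(\int_\St\psi_iZ_2\,dA+o(1)\Big)=N\lambda^{-1/2}\big(c_2+o(|c|)\big)\,.
$$
Hence, uniformly in $\kappa$,
\begin{equation}\label{c2}
|c_2|\leq o(1)\,|c_1|\,.
\end{equation}

Now fix $\kappa$ and isolate one bubble. Keep the part of $\Sigma_w$ in the box at $p$ with $|x|\leq\eps/8$, and extend it over $|x|\geq\eps/8$ by the graph of $\eps^2(\chi U_N)(x/\eps)$. This hypersurface is planar outside a compact set, so it closes up smoothly in $S^d$. Its density $\B$ is supported on the bubble and over the annulus $\eps/8\leq|x|\leq\eps/4$.

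Apply~\eqref{noether} to it, with $X$ the dilation field $y$. The bubble contributes $\lambda^{1/2}(c_1+o(|c|))$. On the graph of a function $u$ we have $\langle y,\nu\rangle\,dA=Tu\,dx$. So, by~\eqref{graph} and Lemma~\ref{profile}, the annulus contributes $\eps^2(b\,\Phi(U,U)+o(1))$. Using~\eqref{c2} and Lemma~\ref{flux}, we obtain
$$
(1+o(1))\,\lambda^{1/2}\,c_1=\eps^2\Big(2nb\gamma\,\kappa\,\big(1-\pi^2\kappa/3\big)+o(1)\Big)\,.
$$
Since $\frac15<3/\pi^2<\frac12$, for large $N$ the number $c_1$ has opposite signs at $\kappa=\frac15$ and $\kappa=\frac12$. By continuity it vanishes at some $\kappa$, and there $c_2=0$ by~\eqref{c2}.

For this $\kappa$, the hypersurface $\Sigma_w$ solves $\B=0$. It is embedded and diffeomorphic to $\Sigma_{N,\kappa}$. By~\eqref{reduced} it converges to $\Cl$ away from $\Gamma$.
\end{proof}

\begin{remark}
The argument works on any interval about $3/\pi^2$. So we may arrange that $\kappa\to3/\pi^2$, or equivalently $N^2\lambda\to\frac32$. By~\eqref{regular}, this is the value at which each bubble sees an umbilic background to leading order.
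\end{remark}

\section{Singular Yamabe Jacobi operators}\label{jacobi}

We now compute $L_\Cl$ for the energy $\E_n$, working on the unit sphere. The function $t=|\eta|^2-|\xi|^2$ defines $\Cl$ and satisfies $|\nabla t|^2=4(1-t^2)$. Extend $\phi\in\mathcal H_{j,k}$ off $\Cl$ as a function of $\xi/|\xi|$ and $\eta/|\eta|$, and put
$$
\ell=j(j+m-1)+k(k+m-1)\,,\qquad\delta=j(j+m-1)-k(k+m-1)\,.
$$
With $D=(1-t^2)\partial_t^2-(m+1)\,t\,\partial_t$, separation of variables gives
$$
\Delta\big(v(t)\phi\big)=4\Big(Dv-\frac{\ell+\delta t}{2(1-t^2)}\,v\Big)\phi\,.
$$
Define the symmetric bilinear operator
$$
\mathsf Q(s,v)=d\,(1-t^2)\,s'v'-v\,Ds-s\,Dv-\tfrac d4\,sv\,.
$$
For $\sigma=s(t)/2$ we have $I_\sigma^2=\mathsf Q(s,s)/d$. The linearization of $I^2_\sigma$ in the direction $v(t)\phi$ is $\frac4d\,(\mathsf Mv)\,\phi$, where
$$
\mathsf Mv=\mathsf Q(s,v)+\frac{\ell+\delta t}{2(1-t^2)}\,sv\,.
$$

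Now $\mathsf Q(t,t^i)=i(d+1-i)\,t^{i-1}+O(t^{i+1})$, and $d+1$ is even. Hence there is a unique odd formal series $s=t+s_3t^3+\cdots$ with $\mathsf Q(s,s)=d$. For this $s$ there is a unique polynomial $v=1+v_1t+\cdots+v_dt^d$ such that
\begin{equation}\label{defP}
\mathsf Mv=P_n(\ell,\delta)\,t^d+O(t^{d+1})\,.
\end{equation}
This defines a polynomial $P_n$ with rational coefficients. Adding $O(t^{d+1})$ to $v$ does not change it.

\begin{lemma}\label{eigen}
For the energy $\E_n$, the operator $L_\Cl$ acts on $\mathcal H_{j,k}$ by the scalar $-2^{d+2}P_n(\ell,\delta)/d$.
\end{lemma}

\begin{proof}
Truncate $s$ so that $\sigma=s/2$ satisfies $I^2_\sigma=1+\sigma^dB$ with $B=O(t^2)$. Vary $\Cl$ with normal speed $-\phi$. By Example~\ref{SY}, $\sigma$ extends to a smooth family of defining functions with $I_\sigma^2=1+\sigma^dB$. Denote the variation by a dot, so that $\dot\sigma|_\Cl=\phi$.

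Because $B=O(t^2)$ initially, the variation of $I^2_\sigma$ is $\sigma^d\dot B+O(t^{d+1})$, and $\dot B|_\Cl=-L_\Cl\phi$. The Taylor coefficients of $\dot\sigma$ up to order $d$ are thus determined recursively by $\phi$, and $\dot\sigma=v\phi+O(t^{d+1})$. Comparing coefficients of $t^d$ gives the result.
\end{proof}

The M\"obius Jacobi fields correspond to $(\ell,\delta)=(m,\pm m)$ and $(2m,0)$. Both $P_n$ and
$$
\omega:=\delta^2+m(\ell-2m)
$$
vanish at these points. The recursion~\eqref{defP} is carried out in Appendix~\ref{app}. It gives, up to non-zero constant factors,
\begin{equation}\label{polys}
\begin{split}
P_4&=3(\ell-2)(\ell-4)(3\ell-31)-128\,\omega\,,\\
P_6&=25(\ell-3)(\ell-6)(5\ell^2-149\ell+1128)-128\,(70\ell-279)\,\omega\,,\\
P_8&=49(\ell-4)(\ell-8)(1225\ell^3-74550\ell^2+1601303\ell-5497762)\\
&\qquad-128\,(101381\ell^2-1593508\ell+1275096)\,\omega\,.
\end{split}
\end{equation}

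\begin{proof}[Proof of Proposition~\ref{nondeg}\,\textup{(i)}]
We use the normalizations in~\eqref{polys}. Suppose that $P_n(\ell,\delta)=0$ for some $(j,k)$. It suffices to show that $\ell\in\{m,2m\}$, since these values occur only for $(1,0)$, $(0,1)$ and $(1,1)$.

From $|\delta|\leq\ell$ we get $\omega\leq(\ell-m)(\ell+2m)$. Inserting this in~\eqref{polys} shows that $P_4$, $P_6$ and $P_8$ are positive for $\ell\geq40$, $\ell\geq120$ and $\ell\geq400$, respectively. Smaller values are handled by congruences.

\smallskip
\emph{The case $n=4$.} Here $\ell$ is even, so $3\ell-31$ is odd and $128$ divides $(\ell-2)(\ell-4)$. Thus $\ell\equiv2$ or $4\pmod{64}$, and $\ell\in\{2,4\}$.

\smallskip
\emph{The case $n=6$.} We have $5\ell^2-149\ell+1128\equiv5(\ell-8)(\ell-9)\pmod{64}$, and $(\ell-3)(\ell-6)$ is even. So $128$ divides $(\ell-3)(\ell-6)(\ell-8)(\ell-9)$. Thus $\ell\equiv3,6,8$ or $9\pmod{64}$, and we must exclude $\ell=8,9,67,70,72,73$.

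Since $\ell+2=(j+1)^2+(k+1)^2$, only $(\ell,|\delta|)=(8,8)$, $(70,0)$ and $(72,24)$ occur. They have $\omega=70$, $192$ and $774$. But $P_6=0$ forces $25\mid\omega$, because $70\ell-279$ is prime to $5$.

\smallskip
\emph{The case $n=8$.} Here $\ell=2a$ and $\delta$ are even, so the second term of $P_8$ is divisible by $2^{11}$. The first term is $392\,(a-2)(a-4)\,h(a)$, where
$$
h(a)=4900a^3-149100a^2+1601303a-2748881\,.
$$
We have $h(-25)=-2^8\cdot830201$, and $h(a)-h(-25)$ is an odd multiple of $a+25$. So $2^8$ divides $(a-2)(a-4)(a+25)$. As $a<200$, this leaves $\ell=4,8,260,264$.

Since $4\ell+18=(2j+3)^2+(2k+3)^2$, the value $264$ does not occur, and $260$ occurs only for $j=k=10$. There $\omega=1008$. But $P_8=0$ forces $49\mid\omega$, because the quadratic factor in the second term is congruent to $4$ modulo $7$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{main} and Corollary~\ref{topology}]
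Apply Theorem~\ref{glue} to $\E_n$, and project stereographically from a point off the resulting hypersurface. Smoothness of $\sigma$ up to the boundary follows from~\cite{ACF}. This proves the theorem.

A closed, simply connected hypersurface of $\R^5$ is spin, and has signature zero because it bounds a domain. Its intersection form is therefore a sum of hyperbolic planes. By Freedman's classification~\cite{Freedman}, it is homeomorphic to $S^4$ or to a connected sum of copies of $S^2\times S^2$. By Smale's classification~\cite{Smale}, a closed, smooth, $2$-connected six-manifold is diffeomorphic to $S^6$ or to a connected sum of copies of $S^3\times S^3$. The corollary follows.
\end{proof}

\begin{remark}\label{finite}
For any even $n$, the top degree part of $P_n$ is a non-zero multiple of $\ell^{m+1}$, since $L_\Cl$ has principal part $b\,\bar\Delta^{m+1}$. As $|\delta|\leq\ell$, nondegeneracy for $\E_n$ can be decided by testing finitely many pairs $(j,k)$.
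\end{remark}

\subsection{Examples in all even dimensions}

\begin{proof}[Proof of Proposition~\ref{nondeg}\,\textup{(ii)}]
Let $K=|\IIo|^2$. The functional $\int K^m$ is M\"obius invariant. Its gradient is odd in $\II$, with terms of degree at least $n-1\geq3$. So $\E+\tau\int K^m$ is of Willmore type.

The Hessian of $\int K^m$ at $\Cl$ is an invariant differential operator of order four. Its eigenvalue on $\mathcal H_{j,k}$ is thus a quadratic polynomial in $(\ell,\delta)$. It is even in $\delta$, by the exchange of the two factors. Let $A$ be the trace-free Hessian of the normal speed. The leading part of the second variation is the integral of
$$
2mK^{m-2}\big(K|A|^2+(n-2)\langle\IIo,A\rangle^2\big)\,.
$$
On $\Cl$ we have $K=n$. To leading order, $|A|^2$ and $\langle\IIo,A\rangle^2$ contribute $4\frac{n-1}n\ell^2$ and $4\delta^2$. The two remaining coefficients of the polynomial are fixed by the M\"obius Jacobi fields. Hence the eigenvalue is
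$$
4n^{m-1}\big((n-1)(\ell-m)(\ell-2m)+(n-2)\,\omega\big)\,.
$$

Every pair $(j,k)$ other than $(1,0)$, $(0,1)$ and $(1,1)$ has $\ell=0$ or $\ell>2m$. In both cases this eigenvalue is positive. So each such $\mathcal H_{j,k}$ consists of Jacobi fields for exactly one value of $\tau$. For $\E=\E_n$ that value is rational, by Lemma~\ref{eigen}.
\end{proof}

\appendix

\section{Taylor coefficients along the Clifford hypersurface}\label{app}

We have $\mathsf Q(t^i,t^k)=a_{ik}\,t^{i+k-2}+b_{ik}\,t^{i+k}$, where
$$
a_{ik}=dik-i(i-1)-k(k-1)\,,\qquad b_{ik}=i(i+m)+k(k+m)-dik-\tfrac d4\,.
$$
Set $s_1=1$ and $\hat s_i=s_1+s_3+\cdots+s_i$ for odd $i$, and $s_i=\hat s_i=0$ for even $i$. The $s_i$ are determined by
$$
\sum_{i+k=l+2}a_{ik}s_is_k+\sum_{i+k=l}b_{ik}s_is_k=0\,,\qquad l=2,4,\dots
$$
The coefficient of $t^l$ in $\mathsf Mv$ is
$$
\sum_{i+k=l+2}a_{ik}s_iv_k+\sum_{i+k=l}\big(b_{ik}s_i+\tfrac\ell2\,\hat s_i\big)v_k+\tfrac\delta2\sum_{i+k=l-1}\hat s_iv_k\,.
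$$
With $v_0=1$, setting this to zero for $l<d$ determines the $v_k$; in particular $v_1=0$. Its value for $l=d$ is $P_n$, in which $v_d$ does not appear. The coefficient $s_{d+2}$ affects only the constant term of $P_n$, which can be read off instead from $P_n(2m,0)=0$. The identity $P_n(m,m)=0$ is then an independent check.

For $n=4$:
\begin{gather*}
s_3=\frac1{72}\,,\qquad s_5=-\frac{19}{3456}\,,\\
v_2=-\frac{3\ell+10}{48}\,,\qquad v_3=-\frac\delta{18}\,,\qquad v_4=\frac{27\ell^2-345\ell-250}{6912}\,.
\end{gather*}

For $n=6$:
\begin{gather*}
s_3=\frac1{40}\,,\qquad s_5=\frac3{16000}\,,\qquad s_7=\frac{4643}{4480000}\,,\\
v_2=-\frac{5\ell+21}{120}\,,\qquad v_3=-\frac\delta{30}\,,\qquad v_4=\frac{25\ell^2-555\ell-672}{19200}\,,\\
v_5=\frac{\delta\,(15\ell-163)}{6000}\,,\\
v_6=-\frac{625\ell^3-29500\ell^2+296355\ell-101304-16000\delta^2}{11520000}\,.
\end{gather*}

For $n=8$:
\begin{gather*}
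s_3=\frac5{168}\,,\quad s_5=\frac{83}{31360}\,,\quad s_7=\frac{4223}{36879360}\,,\quad s_9=\frac{7065577}{24782929920}\,,\\
v_2=-\frac{7\ell+36}{224}\,,\qquad v_3=-\frac\delta{42}\,,\qquad v_4=\frac{49\ell^2-1547\ell-2532}{75264}\,,\\
v_5=\frac{\delta\,(259\ell-4356)}{235200}\,,\\
v_6=-\frac{1715\ell^3-134015\ell^2+2124626\ell+751080-62720\delta^2}{126443520}\,,\\
v_7=-\frac{\delta\,(7693\ell^2-362523\ell+2879964)}{184396800}\,,\\
\begin{aligned}
991317196800\,v_8={}&420175\ell^4-43097950\ell^3+1407773185\ell^2\\
&-14409059490\ell+1771367160\\
&-(49479808\ell-949116672)\,\delta^2\,.
\end{aligned}
\end{gather*}

The polynomials displayed in~\eqref{polys} are the resulting coefficients of $t^d$, multiplied by $4608$, $-4608000$ and $283233484800$, respectively.

\end{document}
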